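# Topological classes of rotating Einstein-Maxwell-Chern-Simons black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the thermodynamic topological number $W$ of charged black holes with equal angular momenta in every odd dimension $d\ge5$. The theory is Einstein-Maxwell gravity with a zero or negative cosmological constant and an arbitrary Chern-Simons coupling. Except in special cases, these black holes are not known in closed form. We therefore express $W$ as a degree of the field equations, which counts all solutions of this symmetry type at once. We prove that, at every temperature and for all charges $(J,Q)\neq(0,0)$, $W=0$ in the asymptotically flat case and $W=1$ in the anti-de Sitter case. Thus neither the electric charge, the dimension nor the Chern-Simons coupling changes the topological number of these rotating black holes. This remains true at couplings where, as we also prove, the temperature and the charges do not determine the solution.

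## I. Introduction

Topology provides a way to compare black holes whose metrics have little in common. Wei, Liu and Mann [1] regarded black holes as zero points of a vector built from the off-shell free energy. They conjectured that the total winding number $W$ is always $-1$, $0$ or $1$. Wu [2] treated the first rotating examples, finding $W=0$ for the Kerr, Kerr-Newman and five-dimensional singly rotating black holes, and $W=-1$ for singly rotating black holes in $d\ge6$. He suggested that the conjecture holds at least in pure Einstein-Maxwell theory, and that electric charge does not affect the topological number of a rotating black hole. He left the latter suggestion to be tested on other solutions.

The method has since been applied to Kerr-AdS black holes [3], to gauged supergravities [4], and to multiply rotating and ultraspinning AdS black holes [5,6]. The classification has been refined into the classes $W^{1-},W^{0+},W^{0-},W^{1+}$ [7,8] and further subclasses; see Ref. [9] for a review. All of these computations start from an explicit solution.

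The most direct test of Wu's suggestion is the analogue of the Kerr-Newman black hole in $d\ge5$, and for it no closed form is known. It has been constructed numerically for equal angular momenta in odd dimensions [10,11]. With a Chern-Simons term, a closed form is available at the five-dimensional supergravity coupling [12]. At larger couplings, numerical work finds many branches with the same charges [13,14]. Following one known branch then cannot determine $W$.

In this paper, we compute $W$ from the field equations themselves. Our main result is the following.

**Theorem.** *Let $d=2N+1\ge5$ and $\Lambda\le0$, let the Chern-Simons coupling be arbitrary, and let $(J,Q)\ne(0,0)$. For every $\tau>0$, the $U(N)$-invariant black holes with these charges and temperature $1/\tau$ form a compact set. Their topological number is $W=0$ if $\Lambda=0$, and $W=1$ if $\Lambda<0$.*

We hold the conserved charges $J$ and $Q$ fixed, as the first law requires (see Ref. [15] for the static case). Reference [2] and several of its sequels instead fix the rotation parameter $a$. Their zero points then do not satisfy $\tau=1/T$: for Kerr they have $\tau=4\pi r_h^3/(r_h^2-a^2)$, whereas $1/T=4\pi r_h(r_h^2+a^2)/(r_h^2-a^2)$. Our numbers therefore need not agree with fixed-$a$ values, such as $W=-1$ for doubly rotating Kerr-AdS$_5$ in Ref. [4].

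Several of our tools have precedents. Mass functionals for static black holes appear in Ref. [16]. Morse theory was applied to black hole phases by Kol [17], and degree theory to Einstein metrics by Anderson [18]. Nam [19] replaced the vector of Ref. [1] by a gradient in several thermodynamic variables.

The paper is organized as follows. In Sec. II, we recall the topological approach and construct the vector for our black holes. In Sec. III, we bound its zero points. In Sec. IV, we obtain the topological numbers. In Sec. V, we apply the result to five-dimensional black holes with $J=0$, and Sec. VI contains our conclusions. The Appendix supplies the functional analysis.

## II. Equally rotating charged black holes

For a family of black holes labeled by the horizon radius $r_h$, Ref. [1] introduces
$$
\mathcal F=M-\frac S\tau ,\qquad \phi=\Big(\frac{\partial\mathcal F}{\partial r_h},\,-\cot\Theta\csc\Theta\Big). \tag{1}
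$$
At fixed charges the zero points have $T=1/\tau$. A simple zero point has winding number $w=\operatorname{sgn}(dT/dr_h)$, the sign of the heat capacity $C_{J,Q}$, and $W=\sum w$. The auxiliary angle $\Theta$ only contributes a factor $+1$, so we drop it. Since our family is not given explicitly, we shall let $\mathcal F$ depend on the fields outside the horizon as well as on $r_h$.

### A. Metric and thermodynamic quantities

Write $n=d-2=2N-1$ and $\Lambda=-n(n+1)g^2/2$ with $g\ge0$. Lengths are measured in an arbitrary fixed unit. The action is
$$
I=\frac1{16\pi}\int\Big[*\big(R-2\Lambda-F_{\mu\nu}F^{\mu\nu}\big)+c_N\lambda\,A\wedge F^N\Big],\qquad c_N=\frac{(-1)^N2^{3-N}}{(N+1)(N-1)!}. \tag{2}
$$
Pure Einstein-Maxwell theory has $\lambda=0$. Five-dimensional minimal supergravity has $|\lambda|=4/\sqrt3$.

A stationary $U(N)$-invariant black hole has equal angular momenta in its $N$ rotation planes. Its fields take the form [10,11]
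$$
\begin{aligned}
ds^2&=-s^2f\,dt^2+\frac{dr^2}{f}+h^2(\sigma-\Omega\,dt)^2+r^2e^{-2u}ds^2_{\mathbb{CP}^{N-1}},\\
A&=v\,dt-b\,\sigma,\qquad h=re^{(n-1)u},
\end{aligned} \tag{3}
$$
where all functions depend on $r$. Here $\sigma$ is the Hopf one-form, and $\sigma^2+ds^2_{\mathbb{CP}^{N-1}}$ is the unit $n$-sphere, of volume $\omega_n$. The orientation is $dt\wedge dr\wedge\sigma\wedge(d\sigma)^{N-1}$.

Using the areal radius $r$ as a coordinate is no restriction. By the Raychaudhuri equation, $r$ is concave along outgoing radial null geodesics. As it tends to infinity, it is strictly increasing.

Put $f=f_0-m(r)/r^{n-1}$ with $f_0=1+g^2r^2$, and define
$$
\begin{gathered}
K=n(n-1)u'^2+K_b,\qquad K_b=\frac{2b'^2}{h^2},\\
V_g=\frac{n-1}{r^2}\Big[n-(n+1)e^{2u}+e^{2(n+1)u}\Big],\qquad V_m=\frac{4(n-1)b^2e^{4u}}{r^4}.
\end{gathered} \tag{4}
$$
The arithmetic-geometric mean inequality gives $V_g\ge0$. The slices of constant $t$ have scalar curvature $2\Lambda+nm'/r^n-V_g-n(n-1)fu'^2$, and the magnetic field has $F_{ij}F^{ij}=fK_b+V_m$. Up to a total derivative, the action therefore reduces to
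$$
L=s\big[nm'-r^n(fK+V_g+V_m)\big]+\frac{r^nh^2\Omega'^2}{2s}+\frac{2r^nE^2}{s}-4\lambda b^Nv', \tag{5}
$$
where $E=v'-\Omega b'$. The reduction is legitimate because $U(N)$ is compact. The equation lost by fixing the radial gauge follows from the Bianchi identity.

The equations for $v$ and $\Omega$ integrate to
$$
r^nE=-s\,\mathcal Q(b),\qquad r^nh^2\Omega'=-2s\,\mathcal J(b), \tag{6}
$$
where, for constants $q$ and $j$,
$$
\mathcal Q(b)=q-\lambda b^N,\qquad \mathcal J(b)=j-2qb+\frac{2\lambda}{N+1}b^{N+1}. \tag{7}
$$
To eliminate $v$ and $\Omega$, add the total derivative $4qv'+2j\Omega'$ to $L$ and integrate by parts. This replaces the Chern-Simons term by $4\mathcal QE+2\mathcal J\Omega'$. Using Eq. (6), we obtain $L=s[nm'-r^n(fK+V)]$ with
$$
V=V_g+V_m+V_j+V_q\ge0,\qquad V_j=\frac{2\mathcal J^2}{r^{2n}h^2},\qquad V_q=\frac{2\mathcal Q^2}{r^{2n}}. \tag{8}
$$
Let $P_u=sr^nf$ and $P_b=P_u/h^2$, and let a dot denote $d/db$. The field equations are
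$$
nm'=r^n(fK+V),\qquad ns'=rsK, \tag{9}
$$
$$
(P_uu')'=\frac{sr^n}{n}\Big[\frac{n+1}{r^2}\big(e^{2(n+1)u}-e^{2u}\big)+\frac{8b^2e^{4u}}{r^4}-V_j-fK_b\Big], \tag{10}
$$
$$
(P_bb')'=2(n-1)sr^{n-4}e^{4u}b+\frac{s}{r^n}\Big(\mathcal Q\dot{\mathcal Q}+\frac{\mathcal J\dot{\mathcal J}}{h^2}\Big). \tag{11}
$$

By a *black hole* we mean a smooth solution on $[r_h,\infty)$ such that:

- $s>0$, $f(r_h)=0<f'(r_h)$, and $f>0$ for $r>r_h$;
- $u,b,v,\Omega\to0$, $s\to1$ and $m\to m_\infty<\infty$ as $r\to\infty$.

The Appendix shows that the standard falloff follows from these conditions. The thermodynamic quantities are
$$
M=\frac{n\omega_nm_\infty}{16\pi},\quad S=\frac{\omega_nr_h^n}{4},\quad T=\frac{s(r_h)f'(r_h)}{4\pi},\quad Q=\frac{\omega_nq}{4\pi},\quad J=\frac{\omega_nj}{8\pi}, \tag{12}
$$
where $J$ is the sum of the $N$ equal angular momenta.

### B. Generalized free energy and the vector $\phi$

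Choose any $r_h>0$ and any pair of functions $\chi=(u,b)$. Solve only Eq. (9), with $f(r_h)=0$ and $s(\infty)=1$. With $G=(r^{n-1}f_0)'$, the solution is
$$
s=\exp\Big(-\frac1n\int_r^\infty rK\,dr\Big),\qquad sr^{n-1}f=\int_{r_h}^rs\Big(G-\frac{r^nV}{n}\Big)dr. \tag{13}
$$
Since $(sm)'=sr^n(f_0K+V)/n$, we have
$$
m_\infty=s(r_h)\,r_h^{n-1}f_0(r_h)+\frac1n\int_{r_h}^\infty sr^n(f_0K+V)\,dr. \tag{14}
$$
This defines the free energy $\mathcal F(r_h,\chi)=M-S/\tau$ at fixed $J$ and $Q$. The temperature is also defined off shell:
$$
T=s(r_h)\Big[T_0(r_h)-\frac{r_hV(r_h)}{4\pi n}\Big],\qquad 4\pi T_0(r)=\frac{n-1}{r}+(n+1)g^2r. \tag{15}
$$
Here $T_0$ is the Schwarzschild(-AdS) temperature.

Regard $\chi$ as a function of $x=r/r_h$. We take $\chi\in X=X_n\times X_{n-2}$, where $X_k$ has the norm
$$
\|\xi\|_k^2=\int_1^\infty\Big[(1+g^2x^2)x^k(\partial_x\xi)^2+x^{k-2}\xi^2\Big]dx. \tag{16}
$$
Such functions tend to zero and obey $\xi^2\le x^{1-k}\|\xi\|_k^2$. The configurations with a nondegenerate outermost horizon form the open set
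$$
\mathcal U=\bigcup_{c>0}\mathcal U_c,\qquad \mathcal U_c=\big\{(r_h,\chi):\ c\le r_h\le c^{-1},\ \|\chi\|\le c^{-1},\ f\ge c\,(1-x^{-1})f_0\big\}.
$$

Every black hole belongs to $\mathcal U$. Indeed, Eq. (14) bounds $\int r^nf_0u'^2dr$. This bounds $u$ and, by Hardy's inequality, $\|u\|_n$. The terms $K_b$ and $V_m$ in Eq. (14) then bound $\|b\|_{n-2}$.

Next set $\mu_u=2(n+1)sr^{n-2}$ and $\mu_b=2(n-1)sr^{n-4}e^{4u}$. Define $R_u$ and $R_b$ by writing the right sides of Eqs. (10) and (11) as $\mu_uu-R_u$ and $\mu_bb-R_b$. Let $\Phi(r_h,\chi)=(\hat u,\hat b)$ be the finite-energy solution of the linear equations
$$
-(P_u\hat u')'+\mu_u\hat u=R_u,\qquad -(P_b\hat b')'+\mu_b\hat b=R_b, \tag{17}
$$
whose coefficients and sources are evaluated on $(r_h,\chi)$.

**Lemma 1.** *The map $\Phi:\mathcal U\to X$ is smooth and sends each $\mathcal U_c$ to a relatively compact set. The solutions of $\chi=\Phi(r_h,\chi)$ are exactly the black holes.*

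The proof is in the Appendix. We now define
$$
\phi=\Big(T-\frac1\tau,\ \chi-\Phi\Big),\qquad W=\deg(\phi,\mathcal U,0), \tag{18}
$$
where $\deg$ is the Leray-Schauder degree. The zero points of $\phi$ are all the black holes with temperature $1/\tau$.

We use the following standard properties of the degree [20,21]:

- It is defined when the zero set is compact, and it is additive over disjoint open sets.
- It is constant along a deformation whose total zero set is compact.
- If it is nonzero, there is a zero point. In a deformation as above, a connected set of zero points then joins the two ends.
- A nondegenerate zero of $1-\mathcal K$ contributes $(-1)^\nu$. Here $\nu$ is the total algebraic multiplicity of the real eigenvalues of $\mathcal K'$ larger than one.

### C. Winding numbers

We check that Eq. (18) extends Eq. (1). Varying Eq. (9) gives $(s\,\delta m)'=sr^n(f\,\delta K+\delta V)/n$. At fixed $r_h$, this integrates to
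$$
\delta m_\infty=B(\chi-\Phi,\delta\chi), \tag{19}
$$
where $B$ is the positive symmetric form with
$$
B(\xi,\xi)=2(n-1)\int(P_u\xi_u'^2+\mu_u\xi_u^2)\,dr+\frac4n\int(P_b\xi_b'^2+\mu_b\xi_b^2)\,dr .
$$
Thus $\chi-\Phi$ is the gradient of $\mathcal F$ with respect to the fields, up to a positive constant. If $r_h$ also varies, then $\delta m(r_h)=r_h^{n-1}f'(r_h)\delta r_h$. On shell this yields $dM=TdS$, so along a branch of solutions $d\mathcal F/dr_h=(T-1/\tau)\,dS/dr_h$.

At a zero point, the Hessian of $m_\infty$ at fixed $r_h$ is $B\big((1-\partial_\chi\Phi)\,\cdot\,,\cdot\big)$. Hence the compact operator $\partial_\chi\Phi$ is symmetric with respect to $B$. By Lax's theorem [22], it extends to a compact self-adjoint operator on the $B$-completion of $X$, with the same nonzero eigenvalues and eigenspaces. The number $\nu$ of its eigenvalues larger than one is therefore the number of negative modes of the mass at fixed $S,J,Q$, among the deformations $\delta\chi$.

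If the mass has no zero mode, the nearby solutions form a branch $\chi(r_h)$. The Schur complement of the block $1-\partial_\chi\Phi$ in $\phi'$ is $dT/dr_h$ along that branch. When it is nonzero,
$$
w=(-1)^\nu\operatorname{sgn}\frac{dT}{dr_h}=(-1)^\nu\operatorname{sgn}C_{J,Q}. \tag{20}
$$
This is the winding number of Refs. [1,2] whenever $\nu=0$. In general, $w$ is the parity of the total number of negative modes of $\mathcal F$.

## III. Zero points of the vector

To deform the problem, we allow $\mathcal Q$ and $\mathcal J$ in Eqs. (8)–(11) to be any smooth functions for which there are $0<b_1<b_2$ and $c_1>0$ with
$$
b\,\mathcal Q\dot{\mathcal Q}\ge0,\quad b\,\mathcal J\dot{\mathcal J}\ge0\quad(|b|\ge b_2),\qquad\quad \mathcal Q^2+\mathcal J^2\ge c_1\quad(|b|\le b_1). \tag{21}
$$
The polynomials (7) satisfy these conditions for every $\lambda$, provided that $(q,j)\ne(0,0)$. The estimates below hold for all solutions. Their constants depend only on $n,g,b_1,b_2,c_1$ and the $C^1$ norms of $\mathcal Q,\mathcal J$ on $[-b_2,b_2]$, unless stated otherwise.

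### A. The magnetic potential and the squashing

At a maximum of a function $\xi$ we have $(P\xi')'\le0$, for $P=P_u$ or $P_b$. This includes a maximum at the horizon, where $(P\xi')'=P'\xi'$ and $P'>0$. The opposite inequality holds at a minimum.

The right side of Eq. (11) has the sign of $b$ when $|b|>b_2$. Since $b\to0$ at infinity, it follows that $|b|\le b_2$. At a negative minimum of $u$, Eq. (10) gives
$$
(n+1)(e^{-2u}-1)\le(n+1)\big(e^{-2u}-e^{2(n-1)u}\big)\le\frac{8b^2}{r^2}.
$$
As $n\ge3$, we conclude that everywhere
$$
|b|\le b_2,\qquad e^{-2u}\le1+\frac{2b_2^2}{r_h^2}. \tag{22}
$$

### B. Small black holes

We claim that there are $r_1>0$ and $C$ such that
$$
T\le T_0(r_h)\ \text{ always},\qquad\quad T\le Cr_h\ \text{ if }r_h<r_1. \tag{23}
$$
The first inequality follows from Eq. (15), since $s\le1$ and $V\ge0$. For the second, suppose that $r_h\le1$ and distinguish two cases.

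Suppose first that $|b(r_h)|\le b_1$. Positivity of $T$ bounds $r_h^2V(r_h)$. The term $V_g$ then bounds $u(r_h)$ from above. Consequently $r_h^2(V_j+V_q)\ge c\,r_h^{2-2n}$ at the horizon, for some $c>0$. This forces $r_h\ge r_1$ for some $r_1\in(0,1]$.

Suppose instead that $|b(r_h)|>b_1$, and put $y=e^{2u}/r^2$. At the horizon,
$$
\frac{n(n-1)}{r^2}-V_g-V_m\le(n-1)\big[(n+1)y-4b_1^2y^2\big]\le\frac{(n-1)(n+1)^2}{16b_1^2}.
$$
Equation (15) now gives $T\le Cr_h$. This proves the claim.

### C. Large black holes

A lower bound on $T$ comes from the Komar integral. By Eq. (9),
$$
Z\equiv\frac{r^n(s^2f)'}{s}=s\big[(n-1)m+2g^2r^{n+1}\big]+\frac{r\mathcal E}{n},\qquad \mathcal E=sr^n(fK-V), \tag{24}
$$
and $Z(r_h)=4\pi Tr_h^n$. Equations (10) and (11) are the Euler-Lagrange equations of $sr^n(fK+V)$ with $s$ and $f$ held fixed. They therefore imply
$$
\mathcal E'=-(sr^nf)'K-(sr^n)'V-sr^n(f\partial_rK+\partial_rV),
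$$
where $\partial_r$ acts at fixed $u,b,u',b'$. Inserting Eqs. (9) and (13), we find
$$
(r\mathcal E)'=sr^n\big[2fK_b-(n+1)V-r\partial_rV\big]-sr^2GK .
$$
Moreover, $-r\partial_rV=2V_g+4V_m+2(n+1)V_j+2nV_q$. The terms proportional to $K$ cancel in $Z'$, which leaves
$$
Z'=2sr^n\Big[(n+1)g^2+\frac{Y}{n}\Big]\ge0,\qquad Y=fK_b+V_m+nV_j+(n-1)V_q. \tag{25}
$$

Because $m_\infty$ is finite, $r\mathcal E\to0$ along some sequence $r\to\infty$. Because $s$ is nondecreasing, $(n+1)\int_{r_h}^rsr^ndr\le s(r)(r^{n+1}-r_h^{n+1})$. Integrating Eq. (25) along that sequence gives
$$
4\pi Tr_h^n\ge(n-1)m_\infty+2g^2r_h^{n+1}-\frac2n\int_{r_h}^\infty sr^nY\,dr .
$$
To estimate the integral, test Eq. (11) against $b$:
$$
\int sr^n(fK_b+V_m)\,dr=-2\int\frac{sb}{r^n}\Big(\mathcal Q\dot{\mathcal Q}+\frac{\mathcal J\dot{\mathcal J}}{h^2}\Big)dr .
$$
Fix $\rho>0$ and suppose that $r_h\ge\rho$. By Eq. (22), $b$ is bounded and $h/r$ is bounded below. The last integral and those of $sr^nV_j$ and $sr^nV_q$ are therefore $O(r_h^{1-n})$. With $C_\rho$ denoting constants that also depend on $\rho$, we obtain
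$$
4\pi Tr_h^n\ge(n-1)m_\infty+2g^2r_h^{n+1}-C_\rho r_h^{1-n}. \tag{26}
$$
Finally, $m'\ge0$ gives $m_\infty\ge r_h^{n-1}f_0(r_h)$. Hence
$$
T_0(r_h)-C_\rho r_h^{1-2n}\le T\le T_0(r_h)\qquad(r_h\ge\rho). \tag{27}
$$

### D. Compactness

**Lemma 2.** *For any $T_1>0$ and $r_2<\infty$, the black holes with $T\ge T_1$ and $r_h\le r_2$ form a compact subset of $\mathcal U$. The same holds jointly for a compact family of pairs $(\mathcal Q,\mathcal J)$ satisfying Eq. (21) uniformly.*

*Proof.* By Eq. (23), $r_h$ is bounded below and $T$ is bounded above. Equation (26) then bounds $m_\infty$, and Eq. (15) gives $s\ge s(r_h)\ge T_1/T_0(r_h)$. Equation (14) now bounds $\|\chi\|$, as in Sec. II B.

It remains to exclude a second horizon forming outside $r_h$. Since $Z$ is nondecreasing,
$$
f\ge s^2f=\int_{r_h}^r\frac{sZ}{r^n}\,dr\ge\frac{4\pi Tr_h\,s(r_h)}{n-1}\big(1-x^{1-n}\big).
$$
For uniformly large $x$ we also have $f\ge f_0-m_\infty/r^{n-1}\ge f_0/2$. All the solutions therefore lie in a single $\mathcal U_c$. They form a closed set and satisfy $\chi=\Phi$, so Lemma 1 gives compactness. ∎

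## IV. Asymptotically flat and AdS black holes

### A. Topological numbers

We now prove the Theorem. Let $\tau$ range over a compact subset of $(0,\infty)$. For $g=0$, the upper bound in Eq. (27) bounds $r_h$ from above. For $g>0$, the lower bound does so. By Lemma 2 the zero set is compact. Hence $W$ is defined, is independent of $\tau$, and is unchanged by any deformation that respects Eq. (21) uniformly.

Choose a smooth nondecreasing function $\kappa(b)$ that equals $b$ for $|b|\le b_2+1$ and is locally constant for $|b|\ge b_2+2$. Consider the pairs
$$
\mathcal Q\big(\eta\,\kappa(b)\big),\qquad\mathcal J\big(\eta\,\kappa(b)\big),\qquad0\le\eta\le1. \tag{28}
$$
They satisfy Eq. (21) uniformly, with $b_2$ replaced by $b_2+2$.

At $\eta=1$, Eq. (21) also holds with the original $b_2$, so every solution has $|b|\le b_2$. The deformed and original vectors thus have the same zero points and agree near them. At $\eta=0$, the functions (28) are the constants $(q,j)$. We then move these constants to $(1,0)$ along a path that avoids the origin.

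For $(\mathcal Q,\mathcal J)=(1,0)$, the maximum principle applied to Eq. (11) gives $b=0$. The right side of Eq. (10) then has the sign of $u$, so $u=0$. The only zero points are therefore Reissner-Nordström(-AdS) black holes, with
$$
T_{\rm RN}(r_h)=T_0(r_h)-\frac{1}{2\pi n\,r_h^{2n-1}},\qquad r_h>r_e, \tag{29}
$$
where $r_e$ is the unique zero of $T_{\rm RN}$. Here $R_b=0$, and $R_u$ vanishes to second order at $\chi=0$. Thus $\partial_\chi\Phi=0$ and $\nu=0$.

Take $1/\tau$ to be a regular value of $T_{\rm RN}$. By Eq. (20), $W$ is the signed number of crossings of the level $1/\tau$. The function $T_{\rm RN}$ starts from zero. It returns to zero at infinity if $g=0$, and diverges if $g>0$. Therefore
$$
W=\begin{cases}0,&\Lambda=0,\\ 1,&\Lambda<0,\end{cases} \tag{30}
$$
which proves the Theorem. ∎

For completeness, let $J=Q=0$. The first two inequalities in Eq. (21) then hold for all $b$, whatever the value of $\lambda$. Hence $b=u=0$, and again $\partial_\chi\Phi=0$. Only the Schwarzschild(-AdS) black holes occur, with the known values $W=-1$ for $\Lambda=0$ and $W=0$ for $\Lambda<0$.

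### B. Topological classes

Reference [7] defines the classes through the temperature at the two ends of a family. Our estimates determine these ends for all branches with $(J,Q)\ne(0,0)$. By Lemma 2 and Eq. (27), a sequence of black holes with no convergent subsequence has a subsequence along which either
$$
T\to0\ \text{ with $r_h$ bounded},\qquad\text{or}\qquad r_h\to\infty\ \text{ with }\ T/T_0(r_h)\to1. \tag{31}
$$
In particular, no branch can terminate at a finite nonzero temperature.

Both ends occur. To see this, replace the first component of $\phi$ by $Tr_h^n-z$. For $z$ in a compact subset of $(0,\infty)$, Eqs. (23) and (27) confine $r_h$ to a compact interval, so Lemma 2 applies. The deformation (28) gives degree $+1$, because $r_h^nT_{\rm RN}$ increases strictly from $0$ to $\infty$. A connected set of black holes therefore spans any prescribed compact interval of $z$. The limits $z\to0$ and $z\to\infty$ give the two alternatives in Eq. (31). These are the end behaviors of the class $W^{0+}$ for $\Lambda=0$ and of the class $W^{1+}$ for $\Lambda<0$.

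For $\Lambda<0$, Eq. (30) implies that there is at least one black hole at every temperature.

For $\Lambda=0$, choose $r_*$ so large that every solution with $r_h=r_*$ has $T\ge T_0(r_*)/2$, throughout the deformation. Equation (27) allows this. If $1/\tau<T_0(r_*)/2$, no zero point crosses $r_h=r_*$, and the degree can be computed on each side separately. Equation (29) gives
$$
W_{r_h<r_*}=+1,\qquad W_{r_h>r_*}=-1. \tag{32}
$$
There are thus at least two black holes at every sufficiently low temperature. On the other hand, Eq. (23) bounds $T$ from above, and by Lemma 2 the maximum is attained. Its inverse $\tau_c$ is the counterpart of the Kerr-Newman generation point: there are no black holes with $\tau<\tau_c$.

## V. Five-dimensional black holes with vanishing angular momentum

The Theorem counts all solutions, so it can force the existence of ones that are not known explicitly. Take $d=5$, $g>0$, $j=0$ and $q,\lambda>0$. The Reissner-Nordström-AdS black hole, $\chi=0$, is a solution for every $\lambda$. Fix a temperature high enough that there is exactly one such state and that it has $C_{J,Q}>0$.

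At this state, the Hessian of the mass has no mixed terms and is positive in $u$. By Eq. (11), its $b$ part is a positive multiple of
$$
\int_{r_h}^\infty\Big[rfb'^2+\Big(\frac4r+\frac{4q^2}{r^5}\Big)b^2-\frac{2\lambda q}{r^3}b^2\Big]dr. \tag{33}
$$
The last term is compact relative to the others. The form is therefore degenerate at a discrete sequence of couplings $0<\lambda_1<\lambda_2<\dots\to\infty$. Each zero mode is simple, because a regular solution of the linearized equation is determined by $b(r_h)$. The number $\nu$ equals the number of $\lambda_i$ below $\lambda$.

For $\lambda_{2i-1}<\lambda<\lambda_{2i}$, the static black hole thus has $w=-1$, although its heat capacity is positive. Since $W=1$, the remaining zero points have total degree $+2$. Each of them has $b\not\equiv0$, since $b\equiv0$ would imply $u\equiv0$. Equation (6) then gives $\Omega'\not\equiv0$. The symmetry $(b,\Omega)\to(-b,-\Omega)$ pairs these solutions.

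For all couplings in these intervals, there are therefore at least two further black holes with the same $T$ and $Q$, with $J=0$, and with nonzero frame dragging. Rotating solutions with $J=0$ were found numerically in Refs. [13,14].

## VI. Conclusions

**Table I.** Topological numbers and classes. The last four rows hold for all $U(N)$-invariant black holes, in every odd $d\ge5$ and at every Chern-Simons coupling.

| Black holes | $W$ | Class |
|---|---|---|
| $d=4$ Kerr and Kerr-Newman [2,8] | $0$ | $W^{0+}$ |
| $\Lambda=0$, $J=Q=0$ (Schwarzschild) | $-1$ | $W^{1-}$ |
| $\Lambda<0$, $J=Q=0$ (Schwarzschild-AdS) | $0$ | $W^{0-}$ |
| $\Lambda=0$, $(J,Q)\ne(0,0)$ | $0$ | $W^{0+}$ |
| $\Lambda<0$, $(J,Q)\ne(0,0)$ | $1$ | $W^{1+}$ |

We have determined the topological numbers of the equally rotating Einstein-Maxwell-Chern-Simons black holes without solving their field equations. Table I collects the results, from which we draw two conclusions.

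(i) For $J\neq0$, the topological number is independent of the electric charge, as Ref. [2] suggested. It is also independent of the odd dimension and of the Chern-Simons coupling.

(ii) At fixed charges, the three-class conjecture of Ref. [1] holds for the complete set of solutions with this symmetry, however many branches it contains. Each branch must be counted with the winding number (20), which can differ from the sign of its heat capacity.

Our proof is restricted to $U(N)$ symmetry, and $\nu$ counts only modes with that symmetry. We have not determined the number of generation and annihilation points, nor whether $\nu$ always vanishes when $\lambda=0$. Two extensions seem worth pursuing. One is to unequal angular momenta and even dimensions, where Lemma 2 would have to be proved for partial differential equations. The other is to theories with a dilaton, where the static examples of Ref. [15] show that a branch can end at a finite temperature.

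## Appendix: Proof of Lemma 1

Here primes and integrals refer to $x$, and powers of $r_h$ are absorbed into the coefficients. We write $P,\mu,R$ for either equation in (17), with $k=n$ for $u$ and $k=n-2$ for $b$. The arguments are uniform over the compact families of pairs $(\mathcal Q,\mathcal J)$ used in Sec. IV.

**Definition of $\Phi$.** On $\mathcal U_c$, the functions $u$, $b$ and $1/s$ are uniformly bounded. Equation (13) gives $f\le C(1-x^{-1})f_0$. Thus $P$ and $\mu$ are uniformly comparable to
$$
P_0=(x-1)x^{k-1}(1+g^2x^2),\qquad\mu_0=x^{k-2}.
$$
Let $H_k$ be the Hilbert space with squared norm $\int(P_0\xi'^2+\mu_0\xi^2)$. By the Cauchy-Schwarz inequality, its unit ball obeys
$$
|\xi|\le C\ell(x)\ \text{ on }(1,2],\qquad|\xi|\le Cx^{(1-k)/2}\ \text{ on }[2,\infty), \tag{A1}
$$
where $\ell(x)=1+|\ln(x-1)|^{1/2}$. The term linear in $u$ cancels in $R_u$, so
$$
\begin{aligned}
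|R_u|&\le C\big[x^{n-2}u^2+x^{n-4}b^2+x^{-n-2}+(x-1)x^{n-3}(1+g^2x^2)b'^2\big],\\
|R_b|&\le Cx^{-n}.
\end{aligned} \tag{A2}
$$
Both sources are therefore bounded in the dual space $H_k^*$. The Lax-Milgram theorem gives a unique solution $\xi\in H_k$ of Eq. (17). It satisfies
$$
\xi'(x)=\frac1{P(x)}\int_1^x(\mu\xi-R). \tag{A3}
$$
By Eq. (A2), $\int_1^x|R|\le C(x-1)$ on $(1,2]$. Hence $|\xi'|\le C\ell(x)$ there, and $\xi\in X_k$.

**Smoothness.** By Eq. (13), $s$ and $f/[(1-x^{-1})f_0]$ depend smoothly on $(r_h,\chi)$ in the supremum norm. In particular, $\mathcal U$ is open. The same smooth dependence holds for $P/P_0$ and $\mu/\mu_0$ in $L^\infty$, for $R$ in $H_k^*$, and for $(x-1)^{-1}\int_1^xR$ in $L^\infty(1,2)$. Thus $\xi$ depends smoothly on $(r_h,\chi)$ in $H_k$. Equation (A3) and Hardy's inequality give smooth dependence of $\xi'$ in $L^2(1,2)$, and hence of $\xi$ in $X_k$.

**Compactness.** Take a sequence in $\mathcal U_c$. After passing to a subsequence, $r_h$ converges and $u,b$ converge locally uniformly. The monotone functions $s$ converge pointwise by Helly's theorem. By Eq. (13), $P/P_0$ and $\mu/\mu_0$ then converge pointwise and boundedly.

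The sources $R_b$ converge in $H_{n-2}^*$ by dominated convergence. The sources $R_u$ are relatively compact in $H_n^*$. Indeed, they are bounded in $L^1(2,\infty)$, and on $(1,2)$ they are a bounded function plus $(x-1)$ times a function bounded in $L^1$. By Eq. (A1) and local equicontinuity, the following maps on $H_n$ are compact:

- restriction to $C_0[2,\infty)$;
- restriction to $L^1(1,2)$;
- multiplication by $x-1$, with values in $C[1,2]$.

Their adjoints are compact too, which proves the assertion about $R_u$.

Pass to a further subsequence. Let $B_i,R_i,\xi_i$ be the bilinear forms, sources and solutions of Eq. (17). Let $\xi$ solve the limiting problem, with form $B_\infty$ and source $R_\infty$. Then
$$
B_i(\xi_i-\xi,\xi_i-\xi)=\langle R_i-R_\infty,\xi_i-\xi\rangle+(B_\infty-B_i)(\xi,\xi_i-\xi).
$$
By dominated convergence the right side is $o(1)\|\xi_i-\xi\|_{H_k}$, so $\xi_i\to\xi$ in $H_k$. The uniform bound $|\xi_i'|\le C\ell(x)$ near $x=1$ gives convergence in $X_k$.

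**Fixed points.** A black hole lies in $\mathcal U$ and satisfies Eq. (17) weakly, so it is a fixed point by uniqueness. Conversely, a fixed point solves Eqs. (9)–(11) and is smooth for $x>1$.

At the horizon, Eq. (A3) shows first that $\chi'$ is bounded and then that it is continuous. Suppose that $\chi$ and $(x-1)\chi'$ are $C^p$ up to $x=1$, with $p\ge1$. Then so are $s$ and $(x-1)b'^2$. Averaging over $[1,x]$ preserves $C^p$. Equations (13) and (A3) therefore show that $P/(x-1)$ and $\chi'$ are $C^p$, and hence that $\chi$ and $(x-1)\chi'$ are $C^{p+1}$. By induction the solution is smooth at the horizon. The definition of $\mathcal U$ gives $f'(r_h)>0$, and Eq. (6) determines $\Omega$ and $v$. The fixed point is thus a black hole. ∎

**Falloff.** We return to the variable $r$ and to the functions (7). Equation (A3) and the bound $|u|\le Cr^{(1-n)/2}$ give $ru'\to0$. By Eq. (13), $P$ and $P'$ are then asymptotic to $r^kf_0$ and its derivative, while $\mu$ is asymptotic to $2(k+1)r^{k-2}$. Moreover,
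$$
-\big[r^kf_0(r^{-\gamma})'\big]'+2(k+1)r^{k-2-\gamma}=(k+1-\gamma)(2+\gamma f_0)\,r^{k-2-\gamma}.
$$
So $r^{-\gamma}$ is a barrier at large $r$ whenever $0<\gamma<k+1$.

Since $R_b=O(r^{-n}|b|+r^{-n-2})$, comparison gives $b=O(r^{1-n+\epsilon})$ for every $\epsilon>0$. Equation (11) gives the same bound for $rb'$. In Eq. (10), the terms nonlinear in $u$ can be absorbed into $\mu_u$, and the remaining source is $O(f_0r^{-n-2+2\epsilon})$. Comparison then gives $u=O(r^{-n-1+\epsilon})$.

For $g=0$, these rates imply asymptotic flatness. For $g>0$, the integrals in Eq. (A3) now converge at infinity, so $b=O(r^{1-n})$ and $u=O(r^{-n-1})$. This is the standard AdS falloff.

## References

[1] S.-W. Wei, Y.-X. Liu, and R. B. Mann, Black hole solutions as topological thermodynamic defects, Phys. Rev. Lett. **129**, 191101 (2022).

[2] D. Wu, Topological classes of rotating black holes, arXiv:2211.15151.

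[3] D. Wu and S.-Q. Wu, Topological classes of thermodynamics of rotating AdS black holes, arXiv:2301.03002.

[4] X.-D. Zhu, D. Wu, and D. Wen, Topological classes of thermodynamics of the rotating charged AdS black holes in gauged supergravities, arXiv:2402.15531.

[5] W. Ai and D. Wu, $\widetilde W^{1+}$ subclass: Extending the topological classification of black hole thermodynamics, arXiv:2509.03308.

[6] M. Tian, Y. Chen, and D. Wu, Dimensional structure of thermodynamic topology in ultraspinning Kerr-AdS black holes, arXiv:2602.05231.

[7] S.-W. Wei, Y.-X. Liu, and R. B. Mann, Universal topological classifications of black hole thermodynamics, Phys. Rev. D **110**, L081501 (2024).

[8] X.-D. Zhu, W. Liu, and D. Wu, Universal thermodynamic topological classes of rotating black holes, arXiv:2409.12747.

[9] S.-W. Wei and Y.-X. Liu, Topology of black hole thermodynamics: A brief review, arXiv:2605.00037.

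[10] J. Kunz, F. Navarro-Lérida, and J. Viebahn, Charged rotating black holes in odd dimensions, Phys. Lett. B **639**, 362 (2006).

[11] J. Kunz, F. Navarro-Lérida, and E. Radu, Higher dimensional rotating black holes in Einstein-Maxwell theory with negative cosmological constant, arXiv:gr-qc/0702086.

[12] M. Cvetič, H. Lü, and C. N. Pope, Charged Kerr-de Sitter black holes in five dimensions, Phys. Lett. B **598**, 273 (2004).

[13] J. Kunz and F. Navarro-Lérida, Non-uniqueness, counterrotation, and negative horizon mass of Einstein-Maxwell-Chern-Simons black holes, arXiv:hep-th/0610075.

[14] J. L. Blázquez-Salcedo, J. Kunz, F. Navarro-Lérida, and E. Radu, arXiv:1506.07802 and arXiv:1610.05282.

[15] D. Wu, Projections and topological classification of black hole thermodynamics, arXiv:2607.07364.

[16] M. Heusler and N. Straumann, Scaling arguments for the existence of static, spherically symmetric solutions of self-gravitating systems, Class. Quantum Grav. **9**, 2177 (1992).

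[17] B. Kol, Topology change in general relativity and the black-hole black-string transition, arXiv:hep-th/0206220.

[18] M. T. Anderson, Einstein metrics with prescribed conformal infinity on 4-manifolds, Geom. Funct. Anal. **18**, 305 (2008).

[19] C. H. Nam, Thermodynamic topology of black holes and an invariant of spacetime, arXiv:2510.24209.

[20] J. Leray and J. Schauder, Topologie et équations fonctionnelles, Ann. Sci. Éc. Norm. Supér. **51**, 45 (1934).

[21] A. Granas and J. Dugundji, *Fixed Point Theory* (Springer, New York, 2003).

[22] P. D. Lax, Symmetrizable linear transformations, Commun. Pure Appl. Math. **7**, 633 (1954).
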